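# Poly-Exp Bounds in Tandem Queues from a Tangent Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kingman's exponential bound for the $GI/G/1$ queue can be proved in a few lines. Its counterpart for the light-tailed tandem
$$GI/G/1\rightarrow \cdot/G/1\rightarrow\dots\rightarrow\cdot/G/1,$$
due to Ciucu and Mehri, bounds the tail of the end-to-end waiting time by a polynomial times an exponential (poly-exp). Their proof requires a multi-dimensional integral equation and a case-by-case matching of coefficients.

This paper derives the result from one observation: a suitable poly-exp function is log-concave, so it lies below its tangent exponentials. The tail bound then follows from Lindley's recursion, with the same rate and degree and with explicit constants. The same observation gives the full existence theorem for poly-exp solutions of the Ciucu–Mehri integral inequality, without its assumption on conditional overshoot moments.

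## I. Introduction

A basic estimate in queueing theory is Kingman's bound [3] for the waiting time in a $GI/G/1$ queue,
$$\mathbb P(W>x)\le e^{-\theta x}.$$
It can be proved by checking that one step of Lindley's recursion preserves it (Kingman [4]). In a tandem, a purely exponential bound at the true decay rate can fail. For instance, the sojourn time across identical $M/M/1$ queues is Erlang distributed (Reich [5]), so its tail has a polynomial factor.

For non-Poisson arrivals, Ganesh [6] identified the decay rate $\theta$ by large deviations. Foss [7] gave an elementary derivation for two queues, along with exact asymptotics in a regime where the delay has a finite exponential moment at $\theta$. Network calculus provides bounds for finite $x$ by combining union and Chernoff bounds (Chang [8], Fidler [9]), and Bouillard [10] tightened these by using a martingale at one server.

Ciucu and Mehri [1] showed that
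$$\mathbb P(W>x)\le (a_Ix^I+\dots+a_1x+a_0)e^{-\theta x},$$
where $I$ counts the bottlenecks among queues $2,\dots,M$. (See also their later paper [2]; our comparisons and theorem numbers refer to [1].) They express $W$ through nested random walks and prove a comparison principle for an integral equation by a semi-continuity argument. Their main theorem, Theorem 6, then constructs a poly-exp solution of the corresponding inequality. The construction expands polynomials, introduces auxiliary decay rates, separates six cases, and assumes uniformly bounded conditional moments of the overshoots.

Our aim is a proof close in length to Kingman's. We never expand a polynomial. We bound the whole poly-exp function by a tangent exponential, whose expectation is just a moment generating function. This gives a drift inequality, Lemma 1, from which both the tail bound (Theorem 2) and the existence theorem (Theorem 3) follow directly. No result of [1] is used.

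In §II we prove the lemma and illustrate it on two queues, and in §III we treat $M$ queues. We then discuss the constants (§IV) and a refinement of the degree (§V). The Appendix is needed only for that refinement.

## II. Warm-Up: Two Queues ($M=2$)

We state the model and the lemma for any $M$, since this takes no extra notation. Throughout, $u_+:=\max\{u,0\}$ and $u\wedge v:=\min\{u,v\}$.

### A. Lindley's Recursion Across the Tandem

Jobs $0,1,2,\dots$ pass through $M$ initially empty FIFO queues with unlimited buffers. The time between the arrivals of jobs $n$ and $n+1$ is $X_n$, and job $n$ needs service $Y^{(i)}_n$ at queue $i$. These $M+1$ non-negative sequences are i.i.d. and independent of one another. For every $i$ we assume that $\mathbb E[Y^{(i)}]<\mathbb E[X]$ and that $Y^{(i)}$ has a finite exponential moment. Put $V^{(i)}_n:=Y^{(i)}_n-X_n$.

Let $B^i_n$ be the time from the arrival of job $n$ in the network to the start of its service at queue $i$. That service starts once job $n-1$ has left queue $i$ and job $n$ has left queue $i-1$. Hence
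$$B^i_n=\max\left\{B^i_{n-1}+V^{(i)}_{n-1},\;B^{i-1}_n+Y^{(i-1)}_n\right\},\tag{1}$$
with the conventions $B^i_{-1}=-\infty$ and $B^0_n=Y^{(0)}_n=0$.

The variable $B^i_n$ depends only on the $X_k,Y^{(j)}_k$ with $k<n$ and on the $Y^{(j)}_n$ with $j<i$. So in each entry of the maximum, the two summands are independent.

The total waiting time and the sojourn time of job $n$ satisfy
$$W_n\le B^M_n,\qquad D_n=B^M_n+Y^{(M)}_n .$$
The stationary $W$ and $D$ are their limits in distribution (Loynes [11]), and so inherit any tail bound that is uniform in $n$.

### B. A Drift Inequality for Poly-Exp Functions

For $\theta>0$ and $d\in\{0,\dots,M\}$ define
$$h_{d,\theta}(v):=\left(M+\tfrac12\theta v_+\right)^d e^{-\theta v_+},\qquad v\in\mathbb R,$$
written $h_d$ when the rate is clear. Note that $h_d\ge1$ on $(-\infty,0]$ and that $h_d$ is non-decreasing in $d$.

**Lemma 1 (Drift Inequality).** *Let $V$ be a real random variable, not a.s. zero, and put $\phi(s):=\mathbb E[e^{sV}]$. Suppose that $\phi(\theta)\le1$ for some $\theta>0$. Define*
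$$(I,\delta):=\begin{cases}\big(1,\;1-\phi(\theta/2)\big)&\text{if }\phi(\theta)=1,\\ \big(0,\;1-\max\{\phi(\theta/2),\phi(\theta)\}\big)&\text{if }\phi(\theta)<1.\end{cases}$$
*Then $0<\delta<1$, and for all $v\ge0$ and $d\in\{0,\dots,M-1\}$:*

*(a) $h_d(v-y)\le e^{\theta y}h_d(v)$ for $y\ge0$;*

*(b) $\mathbb E[h_d(v-V)]\le h_d(v)$;*

*(c) $\mathbb E[h_{d+I}(v-V)]\le h_{d+I}(v)-\delta h_d(v)$.*

*Proof.* We have $2e^{\theta V/2}\le 1+e^{\theta V}$, strictly when $V\neq0$. Thus $\phi(\theta/2)<1$ and $0<\delta<1$.

Let $0\le k\le M$. The function $\log h_k$ is constant on $(-\infty,0]$. At $v\ge0$ its right derivative is $-s$, where
$$s=(1-t)\theta+t\,\frac\theta2,\qquad t:=\frac{k}{M+\theta v/2}\in[0,1].$$
This derivative is negative and non-increasing in $v$, so $\log h_k$ is concave on all of $\mathbb R$. Its tangent at $v$ gives
$$h_k(v-y)\le h_k(v)\,e^{sy}\qquad\text{for all }y\in\mathbb R,$$
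which proves (a). Setting $y=V$ and using the convexity of $\phi$,
$$\mathbb E[h_k(v-V)]\le h_k(v)\big[(1-t)\phi(\theta)+t\,\phi(\theta/2)\big].$$
The bracket is at most $1$, which proves (b).

For (c) take $k=d+I$. If $I=0$, the bracket is at most $1-\delta$. If $I=1$, it equals $1-t\delta$, and $t\,h_{d+1}(v)=(d+1)h_d(v)\ge h_d(v)$. $\square$

### C. Where the Polynomial Comes From

Take two queues with $\mathbb E[e^{\theta V^{(1)}}]=\mathbb E[e^{\theta V^{(2)}}]=1$. At the first queue, (b) shows that (1) preserves the bound $\mathbb P(B^1_n>x)\le h_0(x)$. This is Kingman's argument.

At the second queue, a union bound in (1) adds a term for the upstream delay. By (a), this term is at most $\mathbb E[e^{\theta Y^{(1)}}]h_0(x)$. By (c), one step of the recursion lowers the function $Ch_1$ by at least $C\delta h_0$. The added term is therefore absorbed when $C=\mathbb E[e^{\theta Y^{(1)}}]/\delta$. The general proof repeats this step at each queue.

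### D. The Drift Inequality vs Related Work

The induction on the job index is Kingman's [4]. The union bound across servers is standard in network calculus [8], [9], and sparing one server from it parallels Bouillard [10]. The choice $s=\theta-O(1/v)$ is the usual saddle-point choice of a Chernoff parameter near a pole [12].

The poly-exp form, the integral inequality (4) below, and its reduction to scalar inequalities such as (5) are due to Ciucu and Mehri [1]. What we add is the use of log-concavity to solve the scalar inequalities by inspection, and their direct application to (1).

## III. General Case: $M$ Queues

Write $\phi_i(s):=\mathbb E[e^{sV^{(i)}}]$. Following [1], define
$$\theta_i:=\sup\{r>0:\phi_j(r)\le1\text{ for all }j\le i\},\qquad I_i(r):=\mathbf 1_{\{\phi_i(r)=1\}},\qquad d_i(r):=\sum_{j=2}^iI_j(r).$$
Clearly $\theta_1\ge\dots\ge\theta_M$. When $\theta_i$ is finite, Fatou's lemma gives $\phi_j(\theta_i)\le1$ for all $j\le i$.

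In the tandem, stability and light tails imply that $\theta:=\theta_M>0$ and that no $V^{(i)}$ is a.s. zero. We assume $\theta<\infty$, which holds as soon as $\mathbb P(V^{(i)}>0)>0$ for some $i$. Queue $i$ is a *bottleneck* if $\phi_i(\theta)=1$. Let
$$m_i:=\mathbb E[e^{\theta Y^{(i)}}]=\phi_i(\theta)/\mathbb E[e^{-\theta X}]\in[1,\infty).$$

**Theorem 2 (Poly-Exp Tail Bounds).** *Let $\delta_i$ be the constant of Lemma 1 for $V^{(i)}$ and $\theta$. For all $x\ge0$,*
$$\mathbb P(W>x)\le\left(\prod_{i=2}^M\frac{m_{i-1}}{\delta_i}\right)\left(M+\frac{\theta x}{2}\right)^{d_M(\theta)}e^{-\theta x}.\tag{2}$$
*The same bound holds for every $W_n$. After multiplication by $m_M$, it holds for $D$ and every $D_n$.*

*Proof.* Put $d_i:=d_i(\theta)$, $C_1:=1$ and $C_i:=C_{i-1}m_{i-1}/\delta_i\ge1$. We show that
$$\mathbb P(B^i_n>x)\le C_i\,h_{d_i}(x)\qquad\text{for all }x\in\mathbb R,\tag{3}$$
by induction on $i$ and, for fixed $i$, on $n$. This is trivial if $n=-1$ or $x<0$, so let $n\ge0$ and $x\ge0$.

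For $i=1$, (1) and Lemma 1(b) give
$$\mathbb P(B^1_n>x)\le\mathbb E[h_0(x-V^{(1)})]\le h_0(x).$$
For $i\ge2$, apply the union bound to (1), then independence and the induction hypotheses, then parts (c) and (a) of Lemma 1:
$$\begin{aligned}\mathbb P(B^i_n>x)&\le C_i\,\mathbb E\big[h_{d_i}(x-V^{(i)})\big]+C_{i-1}\,\mathbb E\big[h_{d_{i-1}}(x-Y^{(i-1)})\big]\\&\le C_ih_{d_i}(x)-C_i\delta_ih_{d_{i-1}}(x)+C_{i-1}m_{i-1}h_{d_{i-1}}(x)\\&=C_ih_{d_i}(x).\end{aligned}$$
This proves (3). The bound on $W_n\le B^M_n$ follows, and one more use of (a) gives the bound on $D_n$. $\square$

Theorem 2 is the main result of [1] in its queueing form. The formal statement in [1] also asserts that an integral inequality has a poly-exp solution, and we now prove this too. For $v\in\mathbb R^M$ put
$$w_i:=v_i-V^{(i)},\qquad \mathcal V(v):=(w_1\wedge w_2,\;\dots,\;w_{M-1}\wedge w_M,\;w_M).$$

**Theorem 3 (Existence of Poly-Exp Solutions).** *Let $V^{(1)},\dots,V^{(M)}$ be real random variables with any joint law, none a.s. zero, such that $0<\theta_M\le\theta_1<\infty$. Fix $a\in\mathbb R$ and let*
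$$\mathcal D_a:=\{v:\ v_1\ge-a_+,\ v_2\ge-a,\ \dots,\ v_M\ge-a\}.$$
*There are polynomials $P_i$ of degree $d_i(\theta_i)$, positive on $[-a_+,\infty)$, such that*
$$\gamma(v):=\mathbf 1_{\{v\in\mathcal D_a\}}\Big[1-\sum_{i=1}^MP_i(v_i)e^{-\theta_iv_i}\Big]$$
*satisfies*
$$\mathbb E\big[\mathbf 1_{\{v_1\ge V^{(1)}\}}\,\gamma(\mathcal V(v))\big]\ge\gamma(v)\qquad\text{for all }v\in\mathcal D_a.\tag{4}$$

This contains Theorem 6 of [1], whose standing assumptions imply ours. That theorem claims (4) where $\gamma>0$, and additionally assumes uniform bounds on $\mathbb E[(V^{(i)}-v)^je^{\zeta_i(V^{(i)}-v)}\mid V^{(i)}>v]$ for certain $j$ and $\zeta_i\ge\theta_i$. The two-queue version, Theorem 3 of [1], intersects $\mathcal D_a$ with $\{v_2\ge v_1\}$. It follows as well, since $\mathcal V$ takes its values in that half-plane.

*Proof.* *Step 1: Scalar inequalities.* Define
$$f_i(v):=h_{d_i(\theta_i),\,\theta_i}(v+a_+),\qquad \bar f_i(v):=h_{d_{i-1}(\theta_i),\,\theta_i}(v+a_+)\quad(i\ge2).$$
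If $\theta_{i-1}=\theta_i$, then $f_{i-1}=\bar f_i$. Otherwise $f_{i-1}$ decays at a strictly faster exponential rate than $\bar f_i$. In both cases $K_i:=\sup_{\mathbb R}f_{i-1}/\bar f_i$ is finite.

Let $\varepsilon_i$ be the constant $\delta$ of Lemma 1 for $V^{(i)}$ and $\theta_i$. Set
$$c_1:=e^{\theta_1|a|},\qquad c_i:=c_{i-1}K_i/\varepsilon_i,\qquad g_i:=c_if_i,\qquad g_0:=0 .$$
On $[-a_+,\infty)$ we have $g_i(v)=P_i(v)e^{-\theta_iv}$, where $P_i$ is a positive polynomial of degree $d_i(\theta_i)$.

For $i\ge2$, the definitions give $g_{i-1}\le\varepsilon_ic_i\bar f_i\le g_i$ on $\mathbb R$. In particular, $g_i\ge g_1\ge1$ on $(-\infty,(-a)_+]$, because $(-a)_++a_+=|a|$. For $v\ge-a_+$, parts (b) and (c) of Lemma 1 give
$$\mathbb E[g_{i-1}(v-V^{(i)})]\le\varepsilon_ic_i\bar f_i(v),\qquad \mathbb E[g_i(v-V^{(i)})]\le g_i(v)-\varepsilon_ic_i\bar f_i(v).$$
Adding these, we obtain
$$\mathbb E\big[(g_i+g_{i-1})(v-V^{(i)})\big]\le g_i(v)\qquad\text{for }v\ge-a_+.\tag{5}$$
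For $i=1$, (5) is Lemma 1(b).

*Step 2: Summation.* We claim that, for every outcome,
$$1-\mathbf 1_{\{w_1\ge0\}}\gamma(\mathcal V(v))\le\sum_{i=1}^M(g_i+g_{i-1})(w_i).$$
If $w_1\ge0$ and $\mathcal V(v)\in\mathcal D_a$, this follows from $g_i(w_i\wedge w_{i+1})\le g_i(w_i)+g_i(w_{i+1})$. Otherwise the left side equals $1$ and some $w_i$ is below $(-a)_+$, so that $g_i(w_i)\ge1$.

Now take expectations. For $v\in\mathcal D_a$, (5) bounds the expected right side by $\sum_ig_i(v_i)=1-\gamma(v)$. This is (4). $\square$

The function $\gamma$ is bounded, is at most $1$, and tends to $1$ as all coordinates tend to infinity. Coordinates equal to $+\infty$, which [1] allows, are covered by setting $g_i(\infty):=0$.

In [1], $\gamma$ serves as a lower bound on the joint law of the nested random walks. For completeness we recover this too, again by Kingman's induction. Take i.i.d. copies $(V^{(1)}_k,\dots,V^{(M)}_k)$, $k\ge1$, of the vector in Theorem 3. Set $T^0_{k,n}:=0$, and for $j\ge1$ set $T^j_{n+1,n}:=-\infty$ and
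$$T^j_{k,n}:=V^{(j)}_k+\max\{T^j_{k+1,n},\,T^{j-1}_{k+1,n}\},\qquad 1\le k\le n.$$
As $n\to\infty$, $T^j_{1,n}$ increases to the $j$-th nested maximum of [1], which we denote by $T^j$.

**Corollary 4 (Joint Bounds).** *For all $v$, $\ \mathbb P(T^1\le v_1,\dots,T^M\le v_M)\ge\gamma(v)$.*

*Proof.* Let $\psi_n(v):=\mathbb P(T^j_{1,n}\le v_j\text{ for }j=1,\dots,M)$, so that $\psi_0=1\ge\gamma$. Conditioning on the first vector gives
$$\psi_n(v)=\mathbb E\big[\mathbf 1_{\{v_1\ge V^{(1)}\}}\psi_{n-1}(\mathcal V(v))\big].$$
If $\psi_{n-1}\ge\gamma$, then $\psi_n\ge\gamma$ on $\mathcal D_a$ by (4), and $\psi_n\ge0=\gamma$ elsewhere. Let $n\to\infty$. $\square$

## IV. Explicit Poly-Exp Bounds

For $M=1$, (2) is exactly Kingman's bound. For $M$ identical bottlenecks it reads
$$\mathbb P(W>x)\le\left(\frac{m_1\,(M+\theta x/2)}{1-\phi_1(\theta/2)}\right)^{M-1}e^{-\theta x}.$$

This covers cases excluded from [1]. Let the service density be proportional to $e^{-y}/(1+y^2)$ on $y\ge0$, as in Appendix A of [1], and let $X$ be the constant $\log\mathbb E[e^Y]$. The tandem is stable by Jensen's inequality, $\theta=1$, and every queue is a bottleneck. The overshoot assumption fails, because $\mathbb E[Ve^V]=\infty$.

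As in the existence theorems of [1], the constants are not optimized. For two identical $M/M/1$ queues at utilization $1/2$, (2) gives $(36+9\theta x)e^{-\theta x}$, while the exact tail of $D\ge W$ is $(1+\theta x)e^{-\theta x}$. The numerically sharp coefficients in [1] come from a separate calculation for two exponential servers, which we do not reproduce.

## V. Extensions and Open Problems

The degree $d_M(\theta)$ depends on whether the first queue is a bottleneck. For the tail bound, this dependence can be removed.

**Proposition 5 (Position-Free Degree).** *If the tandem has $b$ bottlenecks, then there is a finite $C$ such that for all $x\ge0$*
$$\mathbb P(W>x)\le\mathbb P(D>x)\le C\,(M+\theta x/2)^{(b-1)_+}e^{-\theta x}.$$

The proof is in the Appendix. This degree cannot be lowered in general for $D$. In an $M/M/1$ tandem, $D$ is a sum of independent exponentials [5], and $b$ of them have rate $\theta$.

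We have not addressed the question, raised in [1], of poly-exp solutions of the reversed inequality, which would give lower bounds. It would also be useful to know whether other log-concave functions in Lemma 1 yield sharp constants in heavy traffic.

## VI. Conclusions

Poly-exp bounds for tandems follow from Kingman's induction once the exponential is replaced by a log-concave poly-exp function. The tangent inequality shows that one extra degree at a bottleneck absorbs the delay coming from upstream. This yields both the tail bound and the existence theorem of [1], under weaker assumptions.

## Appendix: Proof of Proposition 5

If $b=0$ or the first queue is a bottleneck, Theorem 2 applies. Otherwise let $k\ge2$ be the first bottleneck. It suffices to show that $\mathbb P(B^k_n>x)\le C'e^{-\theta x}$ for all $n$ and all $x\ge0$, with some $C'\ge1$. The induction in Theorem 2 can then start at queue $k$ with degree $0$, and each of the other $b-1$ bottlenecks adds one degree. We use a standard renewal estimate for perturbed random walks (cf. Goldie [13]).

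*Step 1: The upstream delay.* Put $u^i_n:=\mathbb E[e^{\theta B^i_n}]$ and $m_0:=1$. By (1),
$$u^i_n\le\phi_i(\theta)\,u^i_{n-1}+m_{i-1}\,u^{i-1}_n .$$
Since $\phi_i(\theta)<1$ for $i<k$, induction on $i$ gives $\sup_nu^i_n<\infty$ for these $i$.

The variables $R_n:=B^{k-1}_n+Y^{(k-1)}_n$ increase stochastically in $n$, because by (1) deleting job $0$ cannot delay a later job. By monotone convergence, their limit in distribution $R$ satisfies $\mathbb E[e^{\theta R}]<\infty$.

*Step 2: The bottleneck.* Let $(S_l)_{l\ge0}$ be a random walk with $S_0=0$ and increments distributed as $V^{(k)}$. Put $U(y):=\sum_{l\ge0}\mathbb P(S_l>y)$.

For any real $y$, the walk enters $(y,y+1/\theta]$ with probability at most $e^{-\theta y}$, by the maximal inequality for the martingale $e^{\theta S_l}$. By the strong Markov property and the Chernoff bound at $\theta/2$, the expected number of visits from the first entry onwards is at most $U(-1/\theta)\le e^{1/2}/\delta_k$. Summing over consecutive intervals gives
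$$U(y)\le\frac{e^{1/2}}{(1-e^{-1})\,\delta_k}\,e^{-\theta y}\le\frac{3}{\delta_k}\,e^{-\theta y}.$$

Finally, unrolling (1) gives
$$B^k_n=\max_{0\le l\le n}\left\{R_{n-l}+V^{(k)}_{n-l}+\dots+V^{(k)}_{n-1}\right\},$$
where $R_{n-l}$ is independent of the increments that follow it and is stochastically at most $R$. Therefore
$$\mathbb P(B^k_n>x)\le\mathbb E[U(x-R)]\le\frac{3\,\mathbb E[e^{\theta R}]}{\delta_k}\,e^{-\theta x}.\qquad\square$$
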